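\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp integrability for Kolmogorov equations]
{Sharp integrability of solutions to stationary Kolmogorov equations with perturbed drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal dimension-free integrability of the density $f$ of a stationary
solution for a first order perturbation $v$ of a diffusion operator satisfying the
condition $CD(\theta,\infty)$, $\theta>0$. For perturbations in the exponential Orlicz
class of any order $m\in(0,\infty]$ we determine the exact critical constant, and for
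$m\ge2$ we prove integrability at the critical value itself. For perturbations in $L^p$,
$p\ge1$, we show that $f\log^{p/2}(1+f)$ is integrable and that the exponent $p/2$ is best
possible. The case $p=1$ settles a question left open by Bogachev, Shaposhnikov and
Shaposhnikov. In the Gaussian case we also find the exact range of Sobolev classes
containing $f$ when $v$ is subgaussian.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=e^{-W}dx$ be a probability measure on $\mathbb{R}^d$ with $D^2W\ge\theta\,{\rm I}$,
$\theta>0$, and let
$$
L\varphi=\Delta\varphi-\langle\nabla W,\nabla\varphi\rangle,\qquad
L_v\varphi=L\varphi+\langle v,\nabla\varphi\rangle .
$$
Suppose that a probability measure $\nu=f\cdot\mu$ with $|v|\in L^1(\nu)$ solves the
stationary Fokker--Planck--Kolmogorov equation
\begin{equation}\label{FPK}
L_v^*\nu=0,\qquad\hbox{that is,}\qquad
\int L_v\varphi\,d\nu=0\quad\forall\,\varphi\in C_0^\infty .
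\end{equation}
We ask how much integrability $f$ inherits from $v$, with bounds independent of~$d$.
The model case is the standard Gaussian measure $\mu=\gamma$, where $L$ is the
Ornstein--Uhlenbeck operator. Here Shigekawa \cite{Shig87} constructed absolutely
continuous solutions in infinite dimensions for bounded $v$, and Hino \cite{Hino}
obtained solutions with $f\in L^p(\gamma)$, $p>1$, when a sufficiently large exponential
moment of $|v|^2$ under $\gamma$ is finite. Bogachev and R\"ockner \cite{BR} bounded the
Fisher information of any solution by $\|v\|_{L^2(\nu)}^2$, so that $f\ln f$ is integrable
if $|v|\in L^2(\nu)$.

For other integrability assumptions with respect to $\nu$, the best general results we know
are those of Bogachev, Kosov and Shaposhnikov \cite{BKS} and of Bogachev, Shaposhnikov and
Shaposhnikov \cite{BSS}. Let $\psi_m(t)=e^{t^m}-1$, let $\lambda$ be $\theta^{-1/2}$ times
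the norm of $|v|$ in the Orlicz space $L_{\psi_m}(\nu)$, and let $\ln_\pm=\max(\pm\ln,0)$.
These results are as follows:

$\bullet$ if $m=2$, then $f\in L^p(\mu)$ for $p<(1-e^{-2\pi\lambda})^{-1}$
(\cite[Theorem 2.1]{BKS});

$\bullet$ if $2<m\le\infty$ and $\beta=2/(1+2/m)$, then
$\exp(\varepsilon(\ln_+f)^\beta)\in L^1(\mu)$ for
\begin{equation}\label{old}
\varepsilon<\frac{1-2/m}{1+2/m}\bigl(2\pi\lambda(1-2/m)\bigr)^{-\beta}
\end{equation}
(the same theorem, which is the main result of \cite{BKS} and is proved for abstract Markov triples);

$\bullet$ if $|v|\in L^p(\nu)$, $p>2$, then $f\ln^\alpha(1+f)\in L^1(\mu)$ for
$\alpha<\min(2,\frac{p+2}{4})$ (\cite[Theorem 2.11]{BKS});

$\bullet$ if $|v|\in L^1(\nu)$, then this holds for $\alpha<1/4$ (\cite[Theorem 2.1]{BSS}).

Whether $1/4$ can be raised to $1/2$ was left open in \cite{BSS}. For $v=\nabla\ln f$ the
exponent $1/2$ is given by Ledoux's inequality \cite{Led}. That argument is not available
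for general $v$, because $|\nabla f|$ need not be integrable~\cite{BPS}.

We bring all four statements to their optimal form:

(i) for $m=2$ we prove that $\|f\|_{L^{p_*}(\mu)}\le2$, where $p_*(p_*-1)=2/\lambda^2$,
and for $2<m\le\infty$ that $\exp(\sigma(\ln_+f)^\beta)\in L^1(\mu)$, where
$\sigma=(\sqrt2/(\beta\lambda))^\beta$; this holds for abstract Markov triples, and neither
$p_*$ nor $\sigma$ can be increased for any $\lambda$ (Theorem~\ref{main}); the exact
critical constant is also found for $0<m<2$ (Corollary~\ref{small});

(ii) if $|v|\in L^p(\nu)$ with any $p\ge1$, then $f\ln^{p/2}(1+f)\in L^1(\mu)$, and for
equation \eqref{FPK}
\begin{equation}\label{intro}
\bigl\|\sqrt{2\ln_+f}\,\bigr\|_{L^p(\nu)}\le\theta^{-1/2}\|v\|_{L^p(\nu)}+\sqrt p+2,
\end{equation}
where both the power of the logarithm and the factor $\theta^{-1/2}$ are optimal
(Theorems~\ref{Lp} and~\ref{transport});

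(iii) in the Gaussian case with $m=2$ we have $f\in W^{p,1}(\gamma)$ for $1<p<p_*$, and
this can fail for $p=p_*$ (Theorem~\ref{grad}).

Two known results about gradients are close to (i). For bounded gradient fields $v$, the
Gaussian comparison in Theorem~\ref{main}(iii) is due to Gopi, Lee and Liu \cite{GLL};
a proof through Langevin dynamics was given in \cite{BSA}. The constant $\sqrt2/\beta$ is
the one in the Gaussian Moser inequalities of Cianchi, Musil and Pick \cite{CMP}, where the
gradient of the function itself is controlled with respect to~$\gamma$.

Our proof of (i) combines an energy inequality on the level sets of $f$ with two classical
tools. One is Herbst's argument (see \cite{AMS}, \cite{BG}, and compare \cite{Hino}).
The other is Talenti's symmetrization in its Gaussian form (see \cite{BBMP}, \cite{BF}).
For $p<2$ there is no energy inequality, and we use two other arguments. The first applies
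the semigroup to all level sets of $f$ at once and joins the results in a single concave
function. The second adapts Cordero-Erausquin's transport proof of the logarithmic Sobolev
inequality \cite{CE} to the cost $(K^2+|x-y|^2)^{1/2}$.

\section{Sharp integrability of densities}

As in \cite{BKS}, let $(E,\mu,\Gamma)$ be a Markov diffusion triple in the sense of
\cite{BGL}, with a probability measure $\mu$, a symmetric ergodic semigroup $\{T_t\}$,
its generator $L$ and a dense algebra $\mathcal A$ of bounded test functions. We assume
the condition $CD(\theta,\infty)$, i.e., $\Gamma_2\ge\theta\Gamma$, with some $\theta>0$.
Throughout this section $\nu=f\cdot\mu$ is a probability measure, $w\in L^1(\nu)$ is
nonnegative, and
\begin{equation}\label{hyp}
\int L\varphi\,d\nu\le\int w\sqrt{\Gamma(\varphi)}\,d\nu\quad\forall\,\varphi\in\mathcal A .
\end{equation}
We set $w=0$ on $\{f=0\}$. Replacing $L$ by $L/\theta$ and $w$ by $w/\sqrt\theta$, we may
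take $\theta=1$, and \emph{we do so in all proofs}.

Let $\mathbb D$ be the domain of the Dirichlet form. For $\varphi\in\mathbb D$ and Lipschitz
$F$ we have $\Gamma(F(\varphi))=F'(\varphi)^2\Gamma(\varphi)$, and $\Gamma(\varphi)=0$ a.e.\
on every level set of $\varphi$ (see \cite[Chapter I]{BH}). Let $\gamma_1$ be the standard
Gaussian measure on $\mathbb R$, let $\Phi$ be its distribution function, and let
$I=\Phi'\circ\Phi^{-1}$. We use $CD(1,\infty)$ only through the following standard
inequalities (see \cite[Sections 3.2, 4.7, 5.5, 5.7, 8.5]{BGL} and \cite{BL}):
\begin{gather}
\sqrt{\Gamma(T_t\varphi)}\le T_t\sqrt{\Gamma(\varphi)},\quad\varphi\in\mathbb D,\label{comm}\\
2t\,\Gamma(T_t\varphi)\le T_t(\varphi^2),\quad\varphi\in L^2(\mu),\label{revP}\\
\Gamma(\ln T_t\varphi)\le\frac{-2\ln T_t\varphi}{e^{2t}-1},\quad 0<\inf\varphi\le\varphi\le1,\label{revLS}\\
\int\varphi^2\ln\frac{\varphi^2}{\|\varphi\|_2^2}\,d\mu\le2\int\Gamma(\varphi)\,d\mu,
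\quad\varphi\in\mathbb D,\label{LS}\\
I\Bigl(\int\varphi\,d\mu\Bigr)\le\int\Bigl(I(\varphi)+\sqrt{\Gamma(\varphi)}\Bigr)d\mu,
\quad\varphi\in\mathbb D,\ 0\le\varphi\le1.\label{Bob}
\end{gather}
Here \eqref{revLS} is the reverse local logarithmic Sobolev inequality with the nonpositive
term $T_t(\varphi\ln\varphi)$ dropped, and \eqref{Bob} follows from Bobkov's isoperimetric inequality.

The proof in \cite{BKS} applies \eqref{hyp} to the functions $T_t\varphi$. We do the same, so
we take $\mathcal A$ to be stable under $T_t$. In fact, all we need is the integrated inequality
\begin{equation}\label{mild}
\Bigl|\int(T_t\varphi-\varphi)\,d\nu\Bigr|\le\int_0^t\!\!\int w\sqrt{\Gamma(T_s\varphi)}\,d\nu\,ds
\quad\forall\,\varphi\in L^\infty(\mu).
\end{equation}
For $\varphi\in\mathcal A$ it follows from \eqref{hyp} applied to $\pm T_s\varphi$. It passes
to $L^2(\mu)$-limits of uniformly bounded sequences by \eqref{revP} and dominated convergence.
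For equation \eqref{FPK} we verify \eqref{mild} directly in Proposition~\ref{euclid}.
By \eqref{comm} and symmetry, \eqref{mild} implies
\begin{equation}\label{mild2}
\Bigl|\int(T_t\varphi-\varphi)\,d\nu\Bigr|\le\int_0^t\!\!\int T_s(wf)\sqrt{\Gamma(\varphi)}\,d\mu\,ds
\quad\forall\,\varphi\in\mathbb D\cap L^\infty(\mu).
\end{equation}

\subsection{Drifts in Orlicz classes}

For $0<m<\infty$ set
$$
\|w\|_{L_{\psi_m}(\nu)}=\inf\Bigl\{\lambda>0\colon\int e^{(w/\lambda)^m}d\nu\le2\Bigr\},
$$
and for $m=\infty$ let this symbol denote the norm of $L^\infty(\nu)$. The following theorem is
our main result.

\begin{theorem}\label{main}
Let $\|w\|_{L_{\psi_m}(\nu)}\le\lambda\sqrt\theta$, where $2\le m\le\infty$ and $\lambda>0$.

{\rm(i)} If $m=2$, then
$$
\|f\|_{L^{p_*}(\mu)}\le2,\qquad p_*:=\frac12+\sqrt{\frac14+\frac2{\lambda^2}} .
$$
More generally, for every $p>1$
\begin{equation}\label{expmom}
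\|f\|_{L^p(\mu)}\le\int\exp\Bigl(\frac{p(p-1)}{2\theta}\,w^2\Bigr)d\nu .
\end{equation}

{\rm(ii)} If $2<m<\infty$, $\beta:=\frac{2m}{m+2}$ and
$\sigma:=\bigl(\frac{\sqrt2}{\beta\lambda}\bigr)^\beta$, then
$$
\mu(f\ge t)\le\exp\Bigl(-\bigl(\sqrt{\sigma(\ln t)^\beta}-1\bigr)_+^2\Bigr)\quad\forall\,t>1,
$$
and there is a finite constant $C(m,\lambda)$ such that
$$
\int\exp\bigl(\sigma(\ln_+f)^\beta\bigr)\,d\mu\le C(m,\lambda).
$$

{\rm(iii)} If $m=\infty$, then for all measurable sets $A$ and all convex functions $\Psi$ on $(0,\infty)$
$$
\nu(A)\le\Phi\bigl(\Phi^{-1}(\mu(A))+\lambda\bigr),\qquad
\int\Psi(f)\,d\mu\le\int\Psi\bigl(e^{\lambda x-\lambda^2/2}\bigr)\,\gamma_1(dx).
$$
With $\sigma:=1/(2\lambda^2)$ we have $\mu(f\ge t)\le t^{-1/2}e^{-\sigma(\ln t)^2}$ for $t>1$ and
$$
\int\exp\bigl(\sigma(\ln_+f)^2\bigr)\,d\mu\le1+4\lambda^{-2}.
$$

For all $m$ and $\lambda$, the integrability asserted here can fail if $p_*$ or $\sigma$ is
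replaced by a larger number, already for $\mu=\gamma_1$.
\end{theorem}

The last assertion is proved in Example~\ref{ex1}. For the others we need two auxiliary results.
The first localizes the estimate of \cite{BR} to the level sets of~$f$.

\begin{lemma}\label{energy}
Let $w\in L^2(\nu)$. Then $f\wedge k\in\mathbb D$ for all $k>0$. If $\Gamma(f)$ is defined as
$\Gamma(f\wedge k)$ on $\{f<k\}$, then for every Borel function $h\ge0$
\begin{equation}\label{en}
\int h(f)\Gamma(f)\,d\mu\le\int h(f)f^2w^2\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\ge0$ be continuous with compact support in $[0,\infty)$. Put
$$
F(t)=\int_0^t\eta(s)\,ds,\quad G(t)=\int_0^t\eta(s)^2ds,\quad
S_\varepsilon=\frac1\varepsilon\int_0^\varepsilon T_s\,ds,\quad f_\varepsilon=S_\varepsilon f .
$$
The functions $g_n=S_\varepsilon(f\wedge n)$ belong to the domain of $L$, and
$\int\Gamma(F(g_n))\,d\mu=-\int G(g_n)Lg_n\,d\mu$. In $L^1(\mu)$ we have
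$g_n\to f_\varepsilon$ and $Lg_n\to(T_\varepsilon f-f)/\varepsilon$. The functions $F$ and $G$
are bounded and Lipschitz. Hence the lower semicontinuity of the Dirichlet form gives
$F(f_\varepsilon)\in\mathbb D$ and
$$
\int\Gamma(F(f_\varepsilon))\,d\mu\le\frac1\varepsilon\int G(f_\varepsilon)(f-T_\varepsilon f)\,d\mu
=\frac1\varepsilon\int\bigl(G(f_\varepsilon)-T_\varepsilon G(f_\varepsilon)\bigr)\,d\nu .
$$
The choice $\eta=1$ on $[0,k]$ shows that $f_\varepsilon\wedge k\in\mathbb D$ for all $k$.
For general $\eta$ the chain rule then gives $G(f_\varepsilon)\in\mathbb D$ and
$\Gamma(G(f_\varepsilon))=\eta(f_\varepsilon)^2\Gamma(F(f_\varepsilon))$. By \eqref{mild2},
$$
\int\Gamma(F(f_\varepsilon))\,d\mu\le
\int S_\varepsilon(wf)\,\eta(f_\varepsilon)\sqrt{\Gamma(F(f_\varepsilon))}\,d\mu .
$$
Since $(S_\varepsilon(wf))^2\le f_\varepsilon S_\varepsilon(w^2f)$, the Cauchy--Schwarz inequality yields
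$$
\int\Gamma(F(f_\varepsilon))\,d\mu\le\int\eta(f_\varepsilon)^2f_\varepsilon\,S_\varepsilon(w^2f)\,d\mu .
$$
Let $\varepsilon\to0$. The function $t\eta(t)^2$ is bounded and continuous, while
$f_\varepsilon\to f$ and $S_\varepsilon(w^2f)\to w^2f$ in $L^1(\mu)$. So $F(f)\in\mathbb D$,
in particular $f\wedge k\in\mathbb D$, and \eqref{en} holds for $h=\eta^2$. The two sides of
\eqref{en} are integrals of $h$ against locally finite measures on $[0,\infty)$, so the
inequality extends to all Borel $h\ge0$.
\end{proof}

Let $f_*(x)=\inf\{t\ge0\colon\mu(f\le t)\ge\Phi(x)\}$, $x\in\mathbb R$. This function is
nondecreasing, and its law under $\gamma_1$ is the law of $f$ under $\mu$.

\begin{proposition}\label{rearr}
Let $w\in L^2(\nu)$, and let $\overline w\ge0$ be a Borel function with $\overline w(0)=0$ such
that $\overline w(f)^2$ is the conditional expectation of $w^2$ given $f$ under $\nu$.
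Then $f_*$ is locally absolutely continuous and
$$
0\le f_*'\le\overline w(f_*)f_*\quad\hbox{a.e.}
$$
\end{proposition}

\begin{proof}
By \eqref{en} we have $\mathbb E_\mu[\Gamma(f)\,|\,f]\le\overline w(f)^2f^2$, hence
$\mathbb E_\mu[\sqrt{\Gamma(f)}\,|\,f]\le\overline w(f)f$. Consider the finite measure
$M(B)=\int_{\{f\in B\}}\overline w(f)f\,d\mu$ on $(0,\infty)$. Inequality \eqref{Bob} for
$\varphi=\min(1,(f-t)_+/\delta)$ gives
$$
I\Bigl(\int\varphi\,d\mu\Bigr)\le\mu(t<f<t+\delta)+\delta^{-1}M((t,t+\delta)).
$$
Letting $\delta\to0$, we see that $I(\mu(f>t))$ is a.e.\ at most the density of the absolutely
continuous part of $M$. If $x<y$ and $f_*(x)<t<f_*(y)$, then
$\Phi(x)\le\mu(f\le t)\le\Phi(y)$, so $I(\mu(f>t))\ge\min_{[x,y]}\Phi'$.
Integration over these $t$ gives
$$
(f_*(y)-f_*(x))\min_{[x,y]}\Phi'\le M\bigl((f_*(x),f_*(y))\bigr)
\le\int_x^y\overline w(f_*)f_*\,d\gamma_1 .
$$
Both assertions follow.
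\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $f$ is not constant. Fix $\delta\in(0,1/2)$ and put
$g=\min(\max(f,\delta),1/\delta)$ and $\widetilde w=w\,1_{\{\delta<f<1/\delta\}}$.
For $p\ge0$ let
$$
Z_p=\int g^p\,d\mu,\quad\mu_p=\frac{g^p}{Z_p}\cdot\mu,\quad
u(p)=\int\ln g\,d\mu_p,\quad s(p)=pu(p)-\ln Z_p .
$$
Inequality \eqref{LS} for $g^{p/2}$ and Lemma~\ref{energy} give
\begin{equation}\label{a}
s(p)\le\frac{p^2}2\int\widetilde w^2\,d\mu_p .
\end{equation}
Since $g\cdot\mu=Z_pg^{1-p}\cdot\mu_p$, Jensen's inequality shows that for every function
$\xi\ge0$ vanishing on $\{f\le\delta\}$
\begin{equation}\label{b}
\int\xi\,d\mu_p-s(p)+u(p)\le\ln\int e^\xi g\,d\mu\le\ln\Bigl(\delta+\int e^\xi\,d\nu\Bigr).
\end{equation}

(i) Take $\xi=p(p-1)\widetilde w^2/2$. By \eqref{a}, the left-hand side of \eqref{b} is at least
$u(p)-s(p)/p=\ln\|g\|_{L^p(\mu)}$. Letting $\delta\to0$ we obtain \eqref{expmom}. It remains to
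note that $p_*(p_*-1)/2=\lambda^{-2}$.

(ii) Take $\xi=(\widetilde w/\lambda)^m$. Since $\ln(2+\delta)<1$, inequalities \eqref{a},
\eqref{b} and H\"older's inequality give
\begin{equation}\label{c}
2s(p)\le p^2\lambda^2\bigl(s(p)-u(p)+1\bigr)^{2/m}.
\end{equation}
The derivative $u'(p)$ is the variance of $\ln g$ under $\mu_p$, so it is positive. Moreover,
$s'=pu'$, $s(0)=0$, $u(0)\le\int g\,d\mu-1\le\delta$, and
$u(\infty)=\operatorname{ess\,sup}\ln g$. Define a continuous nondecreasing function $y$ on
$[0,\infty)$ by $y(s(p))=u(p)$, and by $y=u(\infty)$ on $[s(\infty),\infty)$ if
$s(\infty)<\infty$. Chebyshev's inequality for $g^p$ gives
\begin{equation}\label{d}
\mu(\ln g>y(s))\le e^{-s}\quad\forall\,s\ge0 .
\end{equation}
Since $y'(s(p))=1/p$, we obtain from \eqref{c}
\begin{equation}\label{ode}
y'(s)\le\lambda(2s)^{-1/2}\bigl(s-y(s)+1\bigr)_+^{1/m},\qquad s\ne0,\ s\ne s(\infty).
\end{equation}

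Put $U(s)=(s/\sigma)^{1/\beta}=2^{-1/2}\beta\lambda s^{1/\beta}$, so that
$U'(s)=\lambda(2s)^{-1/2}s^{1/m}$. Integrating \eqref{ode} over the set where $y\ge0$, we find
\begin{equation}\label{e}
y(s)\le\delta+\sqrt2\lambda\int_0^{\sqrt s}(z+1)^{2/m}dz
=\delta+U\bigl((\sqrt s+1)^2\bigr)-U(1).
\end{equation}
If $\sigma(\ln t)^\beta>1$, choose $s$ with $U((\sqrt s+1)^2)=\ln t$ and take
$\delta<\min(U(1),1/t)$. Then \eqref{d} and \eqref{e} give $\mu(f\ge t)\le e^{-s}$, which is the
stated tail bound. For the other $t$ that bound is trivial.

To reach the critical constant we keep the term $-y$ in \eqref{ode}. Let
$$
Y(s)=U(s)-\frac{\beta\lambda^2}8s^{2/m}+C_0 .
$$
Since $2/m<1/\beta<1$, there is $s_0=s_0(m,\lambda)>0$ such that $U(s)\le s$ and
$Y(s)-C_0\ge1+U(s)/2$ for $s\ge s_0$. By \eqref{e} we can choose $C_0=C_0(m,\lambda)\ge0$ with
$y(s_0)\le Y(s_0)$. If $s\ge s_0$ and $y(s)>Y(s)$, then by \eqref{ode}
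$$
y'\le U'\Bigl(1-\frac U{2s}\Bigr)^{1/m}\le U'-\frac{UU'}{2ms}
=U'-\frac{\beta\lambda^2}{4m}s^{2/m-1}=Y' .
$$
Hence $y\le Y$ on $[s_0,\infty)$. Letting $\delta\to0$ in \eqref{d}, we get
$\mu(\ln f>Y(s))\le e^{-s}$ for $s\ge s_0$. Thus the decreasing rearrangement of $\ln_+f$ on
$(0,1)$ is at most $Y(s)$ at the point $e^{-s}$, and
$$
\int e^{\sigma(\ln_+f)^\beta}d\mu\le e^{\sigma Y(s_0)^\beta}+\int_{s_0}^\infty e^{\sigma Y(s)^\beta-s}\,ds .
$$
For large $s$ we have $\sigma Y^\beta=s(Y/U)^\beta\le sY/U\le s-cs^{1/\beta}$ with some
$c=c(m,\lambda)>0$. So the last integral converges.

(iii) Let $e_\lambda(x)=e^{\lambda x-\lambda^2/2}$. By Proposition~\ref{rearr} the ratio
$f_*/e_\lambda$ is nonincreasing. In particular, $f_*>0$ everywhere. Both $f_*$ and $e_\lambda$
have $\gamma_1$-integral~$1$, hence
$$
\int_x^\infty f_*\,d\gamma_1\le\int_x^\infty e_\lambda\,d\gamma_1=\Phi(\lambda-x)\quad\forall\,x .
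$$
If $\mu(A)=\Phi(-x)$, then $\nu(A)$ does not exceed the left-hand side, which proves the first
inequality. Subtracting $t\Phi(-x)$ and taking the supremum in $x$, we get
$\int(f-t)_+\,d\mu\le\int(e_\lambda-t)_+\,d\gamma_1$ for all $t$. As the means are equal,
the inequality for convex $\Psi$ follows.

In particular, $\int f^p\,d\mu\le e^{p(p-1)\lambda^2/2}$ for $p\ge1$. The tail bound follows from
Chebyshev's inequality with $p=\max(1,\frac12+\lambda^{-2}\ln t)$. It implies that
$$
\int e^{\sigma(\ln_+f)^2}d\mu\le1+\lambda^{-2}\int_0^\infty re^{-r/2}\,dr=1+4\lambda^{-2},
$$
which completes the proof.
\end{proof}

\begin{remark}
Each assertion of \cite[Theorem 2.1]{BKS} follows from Theorem~\ref{main}. The threshold
$p_0=(1-e^{-2\pi\lambda})^{-1}$ obtained there satisfies
$$
p_0(p_0-1)=\frac1{4\sinh^2\pi\lambda}<\frac{p_*(p_*-1)}{8\pi^2}.
$$
As $\lambda\to\infty$, the number $p_0-1$ is exponentially small, whereas
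$p_*-1\sim2\lambda^{-2}$. For $m>2$, the ratio of $\sigma$ to the right-hand side of \eqref{old}
is $(\beta-1)^{\beta-1}(4\sqrt2\pi/\beta^2)^\beta>12$, and it equals $2\pi^2$ for $m=\infty$.
To compare the tail bounds, use $(z-1)_+^2\ge\frac23z^2-2$ for $z\ge0$.
\end{remark}

We now check that these results apply to equation \eqref{FPK}. Here the reduction to $\theta=1$
is the change of variables $x\mapsto\sqrt\theta x$.

\begin{proposition}\label{euclid}
Let $\mu=e^{-W}dx$, where $W\in C^2(\mathbb R^d)$ and $D^2W\ge\theta\,{\rm I}$. Let $\nu=f\cdot\mu$
be a probability solution to \eqref{FPK} with $|v|\in L^1(\nu)$. Then $\nu$ has a finite first
moment and \eqref{mild} holds with $w=|v|$. Hence all results of this section apply to~$\nu$.
\end{proposition}

\begin{proof}
Identity \eqref{FPK} extends to $C^2$ functions that are constant outside a compact set.
For $V(x)=(1+|x|^2)^{1/2}$ we have $|\nabla V|\le1$ and $LV\le C-V$ with some constant $C>0$.
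Let $\zeta$ be a smooth concave function with $\zeta'=1$ on $[0,1]$ and $\zeta'=0$ on
$[2,\infty)$. The functions $\chi_n=\zeta'(V/n)\in C_0^\infty$ increase to~$1$.
Testing the equation with $n\zeta(V/n)$, we get
$\int\chi_n(C-LV)\,d\nu\le C+\|v\|_{L^1(\nu)}$. Hence $V$ and $L_vV$ belong to $L^1(\nu)$.
Since $V|L_v\chi_n|\le C'(1+|L_vV|)1_{\{n\le V\le2n\}}$ and $|\nabla\chi_n|\le C'/n$, we have
\begin{equation}\label{cut}
\lim_{n\to\infty}\int\bigl(V|L_v\chi_n|+|\nabla\chi_n|\bigr)\,d\nu=0 .
\end{equation}

Let $\varphi\in C_0^\infty$ and $g=\int_0^tT_s\varphi\,ds$. The functions $g$ and
$Lg=T_t\varphi-\varphi$ are bounded and Lipschitz by \eqref{comm}, so $g\in C^2$ by elliptic
regularity. Testing the equation with $\chi_ng$ and using \eqref{cut}, we obtain
$\int(T_t\varphi-\varphi)\,d\nu=-\int\langle v,\nabla g\rangle\,d\nu$. This gives \eqref{mild}
for $\varphi\in C_0^\infty$, and then for all bounded $\varphi$ by approximation as before.
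\end{proof}

\begin{example}\label{ex1}
Let $\mu=\gamma_1$. Take a continuous function $v_0\ge0$ on a half-line $[R_0,\infty)$, put
$u_0(x)=\int_{R_0}^xv_0(y)\,dy$, and suppose that $e^{u_0}$ is $\gamma_1$-integrable there.
For $R\ge R_0$ let
$$
v=v_0\,1_{(R,\infty)},\qquad f(x)=c_R\exp\int_{-\infty}^xv(y)\,dy,
$$
where $c_R\le1$ is the normalizing constant. Then $f'=vf$, so $\nu=f\cdot\gamma_1$ solves
\eqref{FPK}. Also $f\le e^{u_0}$ on $(R,\infty)$. Therefore $\|v\|_{L_{\psi_m}(\nu)}\le\lambda$
for all large $R$, provided that
\begin{equation}\label{crit}
\int_{R_0}^\infty\exp\bigl((v_0/\lambda)^m+u_0-x^2/2\bigr)\,dx<\infty .
\end{equation}

For $m=2$ take $v_0=ax-(1+a)/x$ with $a=1/p_*$. Since $a^2/\lambda^2=(1-a)/2$, the integrand in
\eqref{crit} is of order $x^{-1-a}$. For large $x$ the function $f$ is a multiple of
$x^{-1-a}e^{ax^2/2}$, so $f\notin L^p(\gamma_1)$ for $p>p_*$. Moreover, $|f'|^{p_*}e^{-x^2/2}$ is
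of order $1/x$, so $f'\notin L^{p_*}(\gamma_1)$.

For $2<m<\infty$ take $v_0=c\lambda(x^2/2)^{1/m}$ with $0<c<1$. Then $u_0=o(x^2)$, so \eqref{crit}
holds, and $\sigma(\ln f)^\beta\sim c^\beta x^2/2$ as $x\to+\infty$. Thus
$\exp(\varepsilon(\ln_+f)^\beta)\notin L^1(\gamma_1)$ if $\varepsilon>c^{-\beta}\sigma$, and $c$
can be taken arbitrarily close to~$1$.

For $m=\infty$ the constant drift $v=\lambda$, as in \cite[Example 2.4]{BKS}, gives $f=e_\lambda$.
Then $\exp(\varepsilon(\ln_+f)^2)\notin L^1(\gamma_1)$ for $\varepsilon>\sigma$.
\end{example}

\subsection{Drifts in $L^p$}

In this subsection we write
$$
\rho=\sqrt{2\ln_+f}.
$$

\begin{theorem}\label{Lp}
Let $w\in L^p(\nu)$, $1\le p<\infty$. Then
\begin{align}
\|\rho\|_{L^p(\nu)}&\le\theta^{-1/2}\|w\|_{L^p(\nu)}+\sqrt{p-1}+2&&\hbox{if }p\ge2,\label{big}\\
\|\rho\|_{L^p(\nu)}&\le2\theta^{-1/2}\|w\|_{L^p(\nu)}+6&&\hbox{if }1\le p<2.\label{low}
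\end{align}
In particular, for every $p\ge1$
$$
\int f\ln^{p/2}(1+f)\,d\mu\le C(p)\Bigl(1+\theta^{-p/2}\int w^p\,d\nu\Bigr).
$$
\end{theorem}

\begin{proof}
Let $p\ge2$. Put $\nu_*=f_*\cdot\gamma_1$ and $b=\overline w(f_*)$. By Jensen's inequality
$\|b\|_{L^p(\nu_*)}\le\|w\|_{L^p(\nu)}$. For $x_R=\min(x_+,R)$, Gaussian integration by parts and
Proposition~\ref{rearr} give
$$
\int x_R^p\,d\nu_*\le\int x\,x_R^{p-1}f_*\,d\gamma_1=\int(x_R^{p-1}f_*)'\,d\gamma_1
\le\int\bigl((p-1)x_R^{p-2}+b\,x_R^{p-1}\bigr)d\nu_* .
$$
The equality holds by Tonelli's theorem, because $x_R^{p-1}f_*$ is nondecreasing and vanishes for
$x\le0$. By H\"older's inequality, $N=\|x_R\|_{L^p(\nu_*)}$ satisfies
$N^2\le p-1+N\|w\|_{L^p(\nu)}$. Letting $R\to\infty$, we get
$$
\|x_+\|_{L^p(\nu_*)}\le\|w\|_{L^p(\nu)}+\sqrt{p-1}.
$$
Since $f_*$ is nondecreasing, $f_*(x)\le1/\Phi(-x)\le1/\Phi'(x+1)$ for $x\ge0$. Hence
$\sqrt{2\ln_+f_*(x)}\le x_++2$ for all $x$, and \eqref{big} follows.

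Now let $1\le p<2$. Fix $n\in\mathbb N$ and $a=\pi/4$. For $j=0,\dots,n$ put
$$
\varphi_j=e^{-2}\max\bigl(1_{\{\rho\ge j\}},e^{-j^2/2}\bigr),\qquad
r_j(t)=\sqrt{-2\ln T_t\varphi_j}\ge2,
$$
and define
$$
U_t=3+\ln\sum_{j=0}^ne^{aj-r_j(t)} .
$$
These functions are bounded uniformly in $t$, and $U_t\ge1$ because $r_0\equiv2$.
We need three properties of $U_t$.

First, $r_j(0)=2$ on $\{\rho\ge j\}$, so $U_0\ge a\min(\rho,n)$. By Chebyshev's inequality
$\mu(\rho\ge j)\le e^{-j^2/2}$, so $\int\varphi_j\,d\mu\le e^{-j^2/2}$. Hence, as $t\to\infty$,
the functions $U_t$ converge in measure to a constant
$$
U_\infty\le3-\ln(1-e^{a-1})<3\pi/2 .
$$

Second, \eqref{revLS} means that $\sqrt{\Gamma(r_j(t))}\le k(t):=(e^{2t}-1)^{-1/2}$. The absolute
values of the partial derivatives of $U_t$ with respect to $r_0,\dots,r_n$ sum to~$1$. Therefore
$U_t\in\mathbb D$ for $t>0$, and $\sqrt{\Gamma(U_t)}\le k(t)$ for every $n$.

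Third, $U_t^p$ is a concave function of $(T_t\varphi_0,\dots,T_t\varphi_n)\in(0,e^{-2}]^{n+1}$.
Indeed, the derivative of $s\mapsto\exp(-\sqrt{-2\ln s})$ at $s=e^{-r^2/2}$ equals
$r^{-1}e^{r^2/2-r}$. This increases in $r\ge2$, so the function is concave on $(0,e^{-2}]$.
Thus $e^{U_t}\ge e$ is a concave function of the $T_t\varphi_j$, and $z\mapsto(\ln z)^p$ is
increasing and concave on $[e,\infty)$. By Jensen's inequality,
$U_{t+h}^p\ge T_h(U_t^p)$ for $h>0$.

Consider the continuous function $J(t)=\int U_t^p\,d\nu\ge1$ on $[0,\infty)$. For $t>0$ the last
two properties and \eqref{mild2} give
$$
J(t+h)-J(t)\ge-p\,k(t)\int_0^h\!\!\int T_s(wf)\,U_t^{p-1}\,d\mu\,ds .
$$
Since $T_s(wf)\to wf$ in $L^1(\mu)$ as $s\to0$, H\"older's inequality yields
$$
\liminf_{h\downarrow0}\frac{J(t+h)-J(t)}h\ge-p\,k(t)\|w\|_{L^p(\nu)}J(t)^{1-1/p}.
$$
So $J(t)^{1/p}+\|w\|_{L^p(\nu)}\int_0^tk(s)\,ds$ is nondecreasing. As
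$\int_0^\infty k(s)\,ds=\pi/2$, the first property gives
$$
\frac\pi4\|\min(\rho,n)\|_{L^p(\nu)}\le J(0)^{1/p}\le\frac{3\pi}2+\frac\pi2\|w\|_{L^p(\nu)} .
$$
Letting $n\to\infty$, we obtain \eqref{low}. The last assertion of the theorem follows from
$\ln(1+f)\le\ln2+\rho^2/2$.
\end{proof}

We can now treat the Orlicz classes not covered by Theorem~\ref{main}.

\begin{corollary}\label{small}
Let $0<m<2$ and $\|w\|_{L_{\psi_m}(\nu)}\le\lambda\sqrt\theta$. Then
$$
\int f\exp\bigl(\varepsilon(2\ln_+f)^{m/2}\bigr)\,d\mu\le C(m,\lambda,\varepsilon)<\infty
\quad\hbox{for all }\varepsilon<\lambda^{-m}.
$$
\end{corollary}

\begin{proof}
Expanding the exponential, we get $\int w^{mk}d\nu\le\lambda^{mk}k!$ for $k\ge1$. Since $m<2$, we
have $\sqrt{mk}=o\bigl((k!)^{1/(mk)}\bigr)$. Hence \eqref{big} gives
$\int\rho^{mk}d\nu\le(\lambda+o(1))^{mk}k!$ as $k\to\infty$, where $o(1)$ depends only on $m$
and~$k$. It remains to sum the exponential series.
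\end{proof}

We do not know whether the factor $2$ in \eqref{low} can be removed for every Markov triple.
For equation \eqref{FPK} it can. The next theorem and \eqref{big} together prove \eqref{intro}.

\begin{theorem}\label{transport}
In the situation of Proposition~\ref{euclid}, for $1\le p<2$ we have
$$
\int(2\ln_+f)^{p/2}\,d\nu\le\theta^{-p/2}\int|v|^p\,d\nu+3^p .
$$
\end{theorem}

\begin{proof}
The main step is to show that for every $K>0$
\begin{equation}\label{K}
\int\sqrt{K^2+\rho^2}\,d\nu\le\int\sqrt{K^2+|v|^2}\,d\nu+\frac3{eK}.
\end{equation}

Let $c(z)=(K^2+|z|^2)^{1/2}$. Both $\nu$ and $\mu$ have finite first moments. By the Kantorovich
duality \cite[Theorem 5.10]{V}, there are a coupling $\Pi$ of $\nu$ and $\mu$ and a function
of the form $u(x)=\inf_y[c(x-y)-\xi(y)]$ such that the infimum is attained at $y$ for
$\Pi$-almost all $(x,y)$. Since $|\nabla c|<1$ and $D^2c\le K^{-1}{\rm I}$, the function $u$ is
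$1$-Lipschitz and $u-|x|^2/(2K)$ is concave. By Alexandrov's theorem \cite[Theorem 14.25]{V},
at almost every point $u$ has a second order expansion with Hessian $D^2u$, and $\nabla u$ is
differentiable there, relative to its domain, with derivative $D^2u$. Below $\Delta u$ denotes
the trace of this Hessian.

For $\Pi$-almost all $(x,y)$ the function $c(\cdot-y)-u$ has a minimum at $x$. With $z=x-y$ and
$s=c(z)$ this gives
$$
\nabla u(x)=\nabla c(z)=z/s,\qquad D^2u(x)\le B:=D^2c(z).
$$
Thus $y=S(x):=x-(\nabla c)^{-1}(\nabla u(x))$ and $\mu=\nu\circ S^{-1}$. The map $S$ is
differentiable relative to a Borel set $\Omega$ of full $\nu$-measure, with
$DS=B^{-1}(B-D^2u)$. In particular, $\Omega$ is a countable union of measurable sets on which
$S$ is Lipschitz. For Borel $A\subset\Omega$ the area formula gives
$$
\nu(A)\le\mu(S(A))\le\int_Ae^{-W(S(x))}\det DS(x)\,dx .
$$
Hence, $\nu$-almost everywhere,
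$$
\ln f(x)\le W(x)-W(x-z)+\ln\det DS(x)\le\langle\nabla W(x),z\rangle-\frac{|z|^2}2+\ln\det DS(x).
$$
The matrix $sB$ has eigenvalues $1,\dots,1,K^2/s^2$. The inequality
$\ln\det Q\le\operatorname{tr}Q-d$ for $Q=s(B-D^2u)\ge0$ therefore gives
$$
\ln\det DS=\ln\det Q-\ln\det(sB)\le-s\Delta u+2\ln(s/K).
$$
Since $z=s\nabla u$, we arrive at
$$
\ln f+|z|^2/2\le-s\,Lu+2\ln(s/K).
$$
We divide by $s\ge K$, write $\ln f=\rho^2/2-\ln_-f$, and use the elementary inequalities
\begin{gather*}
\frac{\rho^2+|z|^2}{2s}+\frac{K^2}s=\frac{K^2+\rho^2+s^2}{2s}\ge\sqrt{K^2+\rho^2},\\
\frac{|v||z|+K^2}s\le\sqrt{K^2+|v|^2},\qquad\frac{2\ln(s/K)}s\le\frac2{eK}.
\end{gather*}
The result is the pointwise bound
\begin{equation}\label{point}
\sqrt{K^2+\rho^2}\le-L_vu+\sqrt{K^2+|v|^2}+\frac{\ln_-f+2/e}K\qquad\nu\hbox{-a.e.}
\end{equation}

Let $u_\varepsilon$ be mollifications of $u$. Then $L_vu_\varepsilon\to L_vu$ a.e.\ and
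$L_vu_\varepsilon\le d/K+|\nabla W|+|v|$. We test \eqref{FPK} with $\chi_nu_\varepsilon$, where
$\chi_n$ is as in \eqref{cut}, and apply Fatou's lemma:
$$
-\int\chi_nL_vu\,d\nu\le\int\bigl(uL_v\chi_n+2\langle\nabla u,\nabla\chi_n\rangle\bigr)\,d\nu .
$$
The right-hand side tends to zero by \eqref{cut}, because $u$ is Lipschitz. Also
$\int\ln_-f\,d\nu=\int f\ln_-f\,d\mu\le1/e$. Integrating \eqref{point} against $\chi_n\cdot\nu$
and letting $n\to\infty$, we obtain \eqref{K}.

Put $c_K(r)=\sqrt{K^2+r^2}-K$. We claim that for all $K>0$
\begin{equation}\label{cK}
\int c_K(\rho)\,d\nu\le\int c_K(|v|)\,d\nu+c_K(3).
\end{equation}
For $K\ge1$ this follows from \eqref{K}, since $c_K(3)\ge(\sqrt{10}-1)/K$. For $K<1$ it follows
from the case $K=1$ of \eqref{K}, since $0\le\sqrt{1+r^2}-\sqrt{K^2+r^2}\le1-K$ and
$1-K+3/e\le3-K\le c_K(3)$.

Letting $K\to0$ in \eqref{cK} proves the theorem for $p=1$. For $1<p<2$, homogeneity gives
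$\int_0^\infty c_K(r)K^{p-2}\,dK=A_pr^p$ with $0<A_p<\infty$. So it suffices to integrate
\eqref{cK} against $K^{p-2}\,dK$.
\end{proof}

\begin{example}
For $\mu=\gamma_1$ and the constant drift $v=\lambda$, the law of $\ln f$ under $\nu$ is Gaussian
with mean $\lambda^2/2$ and variance $\lambda^2$. Hence $\|\rho\|_{L^p(\nu)}/\lambda\to1$ as
$\lambda\to\infty$, and the factor $\theta^{-1/2}$ in \eqref{intro} cannot be decreased.

Next, take $v_0=x-Q'(x)$ in Example~\ref{ex1}, where $Q'(x)=o(x)$. For large $x$ the Lebesgue
density of $\nu$ is a multiple of $e^{-Q}$, and $v\sim\rho\sim x$. If
$Q=(p+1)\ln x+2\ln\ln x$, then $v\in L^p(\nu)$, but $f\ln^\alpha(1+f)\notin L^1(\gamma_1)$ for
every $\alpha>p/2$. If $Q=\kappa x^m$ with $0<m<2$ and $\kappa>\lambda^{-m}$, then \eqref{crit}
holds, but $\exp(\varepsilon\rho^m)\notin L^1(\nu)$ for $\varepsilon>\kappa$. So the threshold
$\lambda^{-m}$ in Corollary~\ref{small} is exact.
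\end{example}

\section{Sharp integrability of gradients}

Let now $\mu=\gamma$ be the standard Gaussian measure on $\mathbb R^d$, so that $\theta=1$. The
norm of the Sobolev space $W^{p,1}(\gamma)$ is
$\|f\|_{p,1}=\|f\|_{L^p(\gamma)}+\|\nabla f\|_{L^p(\gamma)}$. We pass from densities to gradients
as in \cite{BKS}, by the following consequence of Meyer's inequalities (see
\cite[Section 4.2]{Shig} and \cite[Remark 2.5]{BKS}). If $f\cdot\gamma$ solves \eqref{FPK} and
$f$ and $f|v|$ belong to $L^p(\gamma)$, $1<p<\infty$, then $f\in W^{p,1}(\gamma)$ and
\begin{equation}\label{Meyer}
\|f\|_{p,1}\le C(p)\bigl(\|f\|_{L^p(\gamma)}+\|fv\|_{L^p(\gamma)}\bigr).
\end{equation}

\begin{theorem}\label{grad}
Let $\nu=f\cdot\gamma$ be a probability solution to \eqref{FPK}.

{\rm(i)} If $\|\,|v|\,\|_{L_{\psi_2}(\nu)}\le\lambda$, then $\|f\|_{p,1}\le C(p,\lambda)$ for all
$p\in(1,p_*)$. For every $\lambda>0$ the inclusion $f\in W^{p_*,1}(\gamma)$ can fail.

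{\rm(ii)} If $|v|\le\lambda$, then $\|f\|_{p,1}\le C(p)(1+\lambda)e^{(p-1)\lambda^2/2}$ for all
$p>1$. This bound is exact up to the factor $C(p)$.
\end{theorem}

\begin{proof}
(i) Let $q=(p_*-1)/(p-1)$ and $q'=q/(q-1)$. By H\"older's inequality and Theorem~\ref{main}(i),
$$
\int|fv|^p\,d\gamma=\int|v|^pf^{p-1}\,d\nu\le\|v\|_{L^{pq'}(\nu)}^p\,2^{p_*/q}.
$$
The right-hand side is bounded in terms of $p$ and $\lambda$, so \eqref{Meyer} applies.
The failure at $p_*$ was shown in Example~\ref{ex1}.

(ii) By Theorem~\ref{main}(iii) we have $\|f\|_{L^p(\gamma)}\le e^{(p-1)\lambda^2/2}$, and we use
\eqref{Meyer} again. For a constant drift of length $\lambda$ one has
$\|f\|_{p,1}=(1+\lambda)e^{(p-1)\lambda^2/2}$.
\end{proof}

Finally, let $\gamma$ be the countable power of $\gamma_1$ on $\mathbb R^\infty$, with the
Cameron--Martin space $H=l^2$. For a Borel field $v=(v_i)\colon\mathbb R^\infty\to H$ put
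$$
L_v\varphi=\sum_i\bigl[\partial_{x_i}^2\varphi+(v_i-x_i)\partial_{x_i}\varphi\bigr].
$$
The equation $L_v^*\nu=0$ now means that $\int L_v\varphi\,d\nu=0$ for all
$\varphi=\varphi_0(x_1,\dots,x_n)$ with $\varphi_0\in C_0^\infty(\mathbb R^n)$, $n\ge1$.

\begin{corollary}
Let $\nu$ be a probability solution to this equation with $|v|_H\in L^1(\nu)$. Then its density
$f=d\nu/d\gamma$ satisfies Theorems~\ref{main}, \ref{Lp}, \ref{transport}, \ref{grad} and
Corollary~\ref{small}, with $\theta=1$ and with $|v|_H$ in place of $w$ and $|v|$. In particular,
$$
\int f\sqrt{2\ln_+f}\,d\gamma\le\int|v|_H\,d\nu+3 .
$$
\end{corollary}

\begin{proof}
The following facts are proved in \cite[Section 3]{BSS}. The projection of $\nu$ to $\mathbb R^n$
solves \eqref{FPK} with the field $v^n=\mathbb E_\nu[(v_1,\dots,v_n)\,|\,x_1,\dots,x_n]$. The
density $f$ exists, and the Gaussian densities $f_n$ of the projections converge to $f$ almost
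everywhere.

Since $|v^n|\le\mathbb E_\nu[\,|v|_H\,|\,x_1,\dots,x_n]$, Proposition~\ref{euclid} gives
\eqref{mild} with $w=|v|_H$ for bounded cylindrical $\varphi$, hence for all bounded $\varphi$.
So Theorems~\ref{main} and~\ref{Lp} and Corollary~\ref{small} apply directly. By Jensen's
inequality, the norms of $|v^n|$ in $L^p(\nu)$, $1\le p\le\infty$, and in $L_{\psi_2}(\nu)$ do not
exceed those of $|v|_H$. Thus the bounds of Theorems~\ref{transport} and~\ref{grad} hold for all
$f_n$. The former passes to $f$ by Fatou's lemma, and the latter by the weak compactness of balls
in $W^{p,1}(\gamma)$.
\end{proof}

\end{document}
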